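\documentclass{amsart}

\usepackage{amssymb, amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem*{Notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbf{G}_{m}}
\newcommand{\Ga}{\mathbf{G}_{a}}
\newcommand{\rat}{\mathrm{rat}}
\newcommand{\Zar}{\mathrm{Zar}}
\newcommand{\isomto}{\overset{\sim}{\to}}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Sym}{Sym}

\title{Birational group laws on algebraic stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the theorem of Weil and Artin on birational group laws from schemes to algebraic stacks, including higher stacks, over any base scheme. We deduce it from a statement about partially defined groupoids, in which no smoothness or separatedness is assumed. As an application, we determine the cohomology of algebraic groups defined by rational cochains in all degrees.
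\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Aim of the paper}
A theorem of Weil \cite{Wei55} says that a variety with a generically defined associative multiplication, whose left and right translations are birational, is birational to an algebraic group. Artin \cite{Art70} proved a version over a base scheme. These theorems underlie the classical constructions of Jacobians and N\'eron models; see \cite[Chapter 5]{BLR90} and \cite{ER15}.

The same question makes sense for an algebraic stack $X$. The associative law is then an isomorphism $(xy)z \cong x(yz)$, given on a dense open substack of $X^{3}$ and satisfying the pentagon identity on a dense open substack of $X^{4}$. For a higher stack there are further coherence data. One asks whether all of these extend to a group stack birational to $X$. The classical proofs describe a point of the group by an equivalence class of fractions $ab^{-1}$, or by the birational translation it induces. For a stack, the equivalence of two fractions is an additional datum. Also, it is not always possible to regularize the associator while keeping the multiplication. We will see this already for $X = E \times B\Gm$, where $E$ is an elliptic curve with complex multiplication.

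In this paper, we answer the question affirmatively for Artin $d$-stacks for every $d$. We arrange the given data into a semi-simplicial stack and define the group as the loop space of its geometric realization. The group structure and its coherence are then automatic. The work lies in showing that a dense open part of $X$ is an open substack of this loop space. We prove this by resolving the path fibration with simplices in general position.

To our knowledge, the statement has not been proved before for any $d \ge 1$, though we know of no place where it is recorded as a conjecture. The closest earlier results are the following. Rosenlicht and Serre described extensions of commutative algebraic groups by rational $2$-cocycles \cite[Chapitre VII]{Ser59}. Suzuki \cite{Suz22} showed that the higher Ext groups of commutative affine groups over a perfect field of positive characteristic can be computed, up to perfection, on a site built from fields, by means of generic points and Mac Lane's resolution. For locally compact groups, Moore \cite{Moo76} compared cocycles defined almost everywhere with those defined everywhere. The simplicial treatment of partially defined groupoids appears for manifolds in the work of Zhu \cite{Zhu09}. The contraction of a complex by a vertex in general position is a standard device in the homology of linear groups, as in \cite{Sus84}.

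\subsection{Main theorems}
Let $S$ be a scheme. By a \emph{stack} we mean an Artin $n$-stack, for some $n$, locally of finite presentation over $S$. It is a \emph{$d$-stack} if it is $d$-truncated. Given $Y \to T$, an open substack of $Y$ is \emph{$T$-dense} if it is dense in every geometric fiber.

\begin{Def} \label{def: birational law}
Let $d \ge 0$. Let $X$ be a flat $d$-stack over $S$ whose geometric fibers are irreducible (in particular, non-empty). A \emph{birational group law} on $X$ is a semi-simplicial stack $(X_{n})_{0 \le n \le d + 3}$ with $X_{0} = S$ and $X_{1} = X$ satisfying the following condition: for any $n$ and any vertex $l$ of the $n$-simplex, the morphism $X_{n} \to X^{n}$ given by the $n$ edges containing $l$ is an open immersion with $S$-dense image.
\end{Def}

For $d = 0$, the term $X_{2}$ is the graph of the multiplication and $X_{3}$ expresses associativity. For $d = 1$, the terms $X_{3}$ and $X_{4}$ record the associator and the pentagon identity (Section \ref{sec: classical}). We write $N_{\bullet}G$ for the nerve of a group stack $G$, so that $N_{n}G = G^{n}$.

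\begin{Thm}[$=$ Theorem \ref{thm: Weil}] \label{thm: main Weil}
Let $X_{\bullet}$ be a birational group law. Then there exist a flat group $d$-stack $G$ over $S$, an $S$-dense open semi-simplicial substack $U_{\bullet} \subset X_{\bullet}$, and a morphism $U_{\bullet} \to N_{\bullet}G$ that is termwise an open immersion with $S$-dense image. The group stack $G$ is unique up to an isomorphism compatible with these data after shrinking $U_{\bullet}$. It is smooth if $X$ is smooth.
\end{Thm}

We deduce this from Theorem \ref{thm: chunk}, which concerns groupoids and allows reducible fibers. As in Artin's theorem, the hypothesis there is that the domains of definition are dense in each variable separately. Irreducibility is used only in Section \ref{sec: Weil}, to achieve this density by shrinking and to prove uniqueness.

The method also gives a result about ordinary algebraic groups. Let $G$ be a smooth connected algebraic group over a field $k$, acting on a commutative algebraic group $A$. The schemes $\eta_{n} = \Spec k(G^{n})$ form a semi-simplicial scheme. Let $H_{\rat}^{j}(G, A)$ be the cohomology of the complex $A(\eta_{\bullet})$ of rational cochains.

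\begin{Thm}[$=$ Theorem \ref{thm: cohomology}] \label{thm: main cohomology}
For any $j$, we have $H^{j}(BG, A) \isomto H^{j}(\eta_{\bullet}, A)$ in the fppf topology. If $A$ is a linear representation, then this group is $H_{\rat}^{j}(G, A)$. For general $A$, if $G(k)$ is dense in $G$, then $H_{\Zar}^{j}(N_{\bullet}G, A) \isomto H_{\rat}^{j}(G, A)$.
\end{Thm}

In Proposition \ref{prop: abelian variety}, we compute these groups for an abelian variety with coefficients in $\Ga$ and $\Gm$.

\begin{Notation}
We work in the $\infty$-topos of hypercomplete fppf sheaves of spaces on the affine schemes locally of finite presentation over $S$. It has enough points by Deligne's theorem \cite[Expos\'e VI, \S 9]{SGA4}. Evaluation at an algebraically closed field over $S$ is one such point.

A flat morphism of stacks is open, and it is an effective epimorphism if it is surjective. By \cite{Toe11}, flat atlases may replace smooth atlases in the definition of stacks. In particular, the quotient of a flat groupoid in stacks is a stack.

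A semi-simplicial object $W_{\bullet}$ \emph{of length} $N \le \infty$ has terms $W_{n}$ for $n \le N$, face maps $d_{i}$, and no degeneracies. For $N = \infty$, its colimit is denoted by $|W_{\bullet}|$. A morphism $E_{\bullet} \to W_{\bullet}$ is \emph{cartesian} if its squares with the face maps are cartesian. In this case, descent \cite[Theorem 6.1.3.9]{Lur09} gives
\begin{equation} \label{eq: descent}
E_{0} \isomto W_{0} \times_{|W_{\bullet}|} |E_{\bullet}|.
\end{equation}

Faces of a simplex are always non-empty. For a subcomplex $L \subset \Delta^{n}$ of dimension at most $N$, we write $W(L)$ for the limit of $W_{\bullet}$ over the faces of $L$. We write $\sigma \star \tau$ for a simplex whose first vertices span the face $\sigma$ and whose remaining vertices span the face $\tau$. The vertices $0$ and $1$ of an edge are its source and target.
\end{Notation}

\section{Generalities on groupoid chunks}

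We first name the space of ways to add one vertex to a simplex.

\begin{Def}
Let $W_{\bullet}$ be a semi-simplicial stack of length $N$. For $n < N$, a morphism $\sigma \colon T \to W_{n}$ and $0 \le i \le n + 1$, define the \emph{insertion space}
\[
I_{i}(\sigma) = I_{i}^{W}(\sigma) = T \times_{W_{n}, d_{i}} W_{n + 1}.
\]
\end{Def}

If $\tau$ is a face of $\sigma$, then the position of the new vertex relative to $\sigma$ determines its position relative to $\tau$. Hence there is a restriction morphism $I(\sigma) \to I(\tau)$. Here and below we omit the index when the position is understood.

\begin{Def} \label{def: chunk}
A \emph{chunk} of length $N$ is a semi-simplicial stack $W_{\bullet}$ of length $N$ such that:
\begin{enumerate}
\item \label{item: flat}
the two face maps $W_{1} \to W_{0}$ are flat and surjective;
\item \label{item: dense}
every restriction morphism $I(\sigma) \to I(\tau)$ is an open immersion with $T$-dense image.
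\end{enumerate}
If no length is mentioned, it is infinite.
\end{Def}

All face maps of a chunk are flat and surjective. The nerve of a flat groupoid is a chunk, with all the restriction morphisms being isomorphisms.

We call a subcomplex $L \subset \Delta^{n}$ a \emph{cone with apex $l$} if it is a union of faces containing the vertex $l$. Let $\St_{l}(L)$ be the union of $l$ and the edges of $L$ containing $l$.

\begin{Prop} \label{prop: cones}
Let $W_{\bullet}$ be a chunk of length $N$. Let $L \subset L'$ be cones of dimension at most $N$ with the same apex $l$ and the same vertices. Then $W(L') \to W(L)$ is an open immersion.
\end{Prop}

\begin{proof}
It is enough to show that $W(L) \to W(\St_{l}(L))$ is an open immersion for any cone $L$. If $L$ is a simplex, this follows by adding the vertices other than $l$ one at a time and using Definition \ref{def: chunk} (\ref{item: dense}) with $\tau = \{l\}$. In general, the faces containing $l$ are cofinal among all faces of $L$, by $\tau \mapsto \tau \cup \{l\}$. Hence our morphism is the finite limit of the open immersions $W(\tau) \to W(\St_{l}(\tau))$ over these faces.
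\end{proof}

The next proposition says that finitely many terms of a chunk suffice to produce the others.

\begin{Prop} \label{prop: coskeleton}
Let $W_{\bullet}$ be a chunk of finite length $N \ge d + 3$, where $d \ge 0$ and $W_{1} \to W_{0} \times W_{0}$ is $d$-truncated. Then its coskeleton, defined inductively by $W_{n} = W(\partial \Delta^{n})$ for $n > N$, is a chunk.
\end{Prop}

\begin{proof}
It is enough to add one term. For $2 \le n \le N$ and a vertex $l$, consider
\[
W_{n} \xrightarrow{\partial_{n}} W(\partial \Delta^{n}) \xrightarrow{h_{n}} W(\Lambda_{l}^{n}),
\]
where $\Lambda_{l}^{n}$ is the horn. The composite is an open immersion by Proposition \ref{prop: cones}, and $h_{n}$ is a base change of $\partial_{n - 1}$. The morphism $\partial_{n}$ is a base change of the diagonal of $h_{n}$ followed by a base change of $h_{n} \partial_{n}$. As $\partial_{1}$ is $d$-truncated, we see inductively that $\partial_{n}$ is $\max(d - n + 1, -1)$-truncated. Therefore $h_{N}$ is a monomorphism, and then $\partial_{N}$ is an open immersion.

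It follows that $W_{N + 1} = W(\partial \Delta^{N + 1})$ is open in $W(\Lambda_{l}^{N + 1})$, and hence in $W(\St_{l}(\Delta^{N + 1}))$, for any $l$. Thus $W_{N + 1}$ is a stack, and $I(\sigma) \to I(l)$ is an open immersion for any $N$-simplex $\sigma$ and any vertex $l$ of $\sigma$. It remains to show that the image is dense when $\sigma$ is a geometric point.

The extensions of $\sigma$ to the horn $\Lambda_{l}^{N + 1}$ form the dense open substack
\[
J = \bigcap_{\tau} I(\tau) \subset I(l),
\]
where $\tau$ runs over the facets of $\sigma$ containing $l$. Let $\sigma'$ be the facet of $\sigma$ opposite to $l$, and let $l'$ be a vertex of $\sigma'$. Using a facet containing both $l$ and $l'$, we view $J$ as a dense open substack of $I(l')$. Then $J \cap I(\sigma')$ is dense in $J$. Over this intersection we have two points of $W(\partial \Delta^{N})$: the boundary of the face missing from the horn, and the boundary of the simplex given by $I(\sigma')$. They have the same image in $W(\St_{l'}(\Delta^{N}))$. Hence they agree, by Proposition \ref{prop: cones} and the fact that $h_{N}$ is a monomorphism. So the missing face can be filled, and $J \cap I(\sigma') \subset I(\sigma)$.
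\end{proof}

\section{Acyclicity of simplices in general position}

Every equivalence of realizations below comes from the following statement.

\begin{Prop} \label{prop: acyclic}
Let $Y \to T$ be a flat surjective morphism of stacks. Let $V_{n} \subset Y \times_{T} \dots \times_{T} Y$ ($n + 1$ factors) be open substacks stable under the face maps, and set $V_{-1} = T$. Assume that $V_{n + 1}$ is $V_{n}$-dense in $V_{n} \times_{T} Y$ for all $n \ge -1$. Then $|V_{\bullet}| \isomto T$. The same holds with $Y \times_{T} V_{n}$ in place of $V_{n} \times_{T} Y$.
\end{Prop}

\begin{proof}
Take stalks at a point of the topos, and then fibers over a point of the stalk of $T$. We obtain a space $Z$ from $Y$ and unions of components $A_{n} \subset Z^{n + 1}$ from $V_{n}$. We need to show that $|A_{\bullet}|$ is contractible.

Let $a_{j} \in A_{n_{j}}$ be finitely many simplices. Let $P$ be the fiber product of the $V_{n_{j}}$ over $T$. The inverse images of $V_{0}$ and of the $V_{n_{j} + 1}$ are $P$-dense in $P \times_{T} Y$. Their intersection is therefore flat and surjective over $P$. Hence there exists $z \in A_{0}$ with $(a_{j}, z) \in A_{n_{j} + 1}$ for all $j$. In particular, $A_{0}$ is non-empty.

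Let $B_{\bullet} \subset A_{\bullet}$ be a subobject consisting of finitely many components in total. Apply the above to one point of each component. The resulting $z$ extends the inclusion of $B_{\bullet}$ to a morphism from the cone on $B_{\bullet}$ to $Z^{\bullet + 1}$, whose image lies in $A_{\bullet}$. Hence $|B_{\bullet}| \to |A_{\bullet}|$ is null-homotopic. Since $|A_{\bullet}|$ is the filtered colimit of such $|B_{\bullet}|$, it is contractible. The last assertion follows by reversing the order of the vertices.
\end{proof}

Let $W_{\bullet}$ be a chunk. Propositions \ref{prop: cones} and \ref{prop: acyclic} show that adding a variable simplex after or before a fixed one changes nothing:
\begin{equation} \label{eq: collapse}
\bigl| [n] \mapsto W_{m + n + 1} \bigr| \isomto W_{m},
\qquad
\bigl| [m] \mapsto W_{m + n + 1} \bigr| \isomto W_{n}.
\end{equation}
Here $W_{m + n + 1}$ parametrizes simplices $\tau \star \rho$ with $\dim \tau = m$ and $\dim \rho = n$. The first morphism remembers $\tau$ and the second remembers $\rho$.

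We use this to compare a chunk with an open part of it.

\begin{Def} \label{def: generic}
An open semi-simplicial substack $V_{\bullet}$ of a chunk $W_{\bullet}$ is \emph{generic} if:
\begin{enumerate}
\item \label{item: reach}
for any geometric point $x$ of $W_{0}$, the edges with target in $V_{0}$ are dense in $I_{1}^{W}(x)$;
\item \label{item: stay}
for any geometric point $\rho$ of $V_{n}$, the substack $I_{n + 1}^{V}(\rho)$ is dense in $I_{n + 1}^{W}(\rho)$.
\end{enumerate}
\end{Def}

\begin{Prop} \label{prop: comparison}
If $V_{\bullet} \subset W_{\bullet}$ is generic, then $|V_{\bullet}| \isomto |W_{\bullet}|$.
\end{Prop}

\begin{proof}
Let $D_{m, n}(V) \subset W_{m + n + 1}$ consist of the simplices $\tau \star \rho$ with $\rho \in V_{n}$. The second equivalence in \eqref{eq: collapse}, pulled back to $V_{n}$, gives $|D_{\bullet, \bullet}(V)| \isomto |V_{\bullet}|$.

Next fix $m$. By Proposition \ref{prop: cones}, $D_{m, \bullet}(V)$ is open in the \v{C}ech nerve of $d_{m + 1} \colon W_{m + 1} \to W_{m}$. We check the hypothesis of Proposition \ref{prop: acyclic}. For $n = -1$, it follows from condition (\ref{item: reach}) at a vertex of $\tau$. For $n \ge 0$, the fiber of $D_{m, n + 1}(V)$ over $\tau \star \rho$ is the intersection of $I^{W}(\tau \star \rho)$ and $I^{V}(\rho)$ in $I^{W}(\rho)$. By condition (\ref{item: stay}), it is dense in $I^{W}(\tau \star \rho)$, and hence in $I^{W}(\tau)$. Thus remembering $\tau$ gives $|D_{\bullet, \bullet}(V)| \isomto |W_{\bullet}|$.

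Both equivalences hold also for $V = W$, compatibly with the inclusion. The second shows that $|D_{\bullet, \bullet}(V)| \isomto |D_{\bullet, \bullet}(W)|$. The first then gives the result.
\end{proof}

\section{The groupoid generated by a chunk}

In this section, $W_{\bullet}$ is a chunk. Set
\[
K = |W_{\bullet}|, \qquad R = W_{0} \times_{K} W_{0}.
\]
Then $R \rightrightarrows W_{0}$ is a groupoid in sheaves with quotient $K$, and $W_{\bullet}$ maps to its nerve. We write $r \cdot r' \colon x \to z$ for the composite of $r \colon x \to y$ and $r' \colon y \to z$.

\begin{Thm} \label{thm: chunk}
The sheaves $R$ and $K$ are stacks, and the two projections $R \to W_{0}$ are flat. The morphism $W_{1} \to R$ is an open immersion, dense in the fibers of the source map. If the face maps $W_{1} \to W_{0}$ are smooth, then so are the projections. If $W_{1} \to W_{0} \times W_{0}$ is $d$-truncated, then so is $R \to W_{0} \times W_{0}$.
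\end{Thm}

For the proof, we introduce a resolution of $R$ by fractions. Define
\[
F_{n, m} = W_{n + m + 1} \times_{W_{m}} W_{m + 1}.
\]
It parametrizes pairs $(\sigma \star \tau, y \star \tau)$, where $\sigma$ is an $n$-simplex, $y$ a vertex and $\tau$ an $m$-simplex. For example, $F_{0, 0}$ consists of pairs of edges with a common target. For fixed $n$, the insertion spaces of $F_{n, \bullet}$ are the intersections
\[
I(\sigma \star \tau) \cap I(y \star \tau) \subset I(\tau)
\]
of two dense open substacks. Hence $F_{n, \bullet}$ is a chunk. Set $E_{n} = |F_{n, \bullet}|$. Remembering $\sigma$ defines a morphism $E_{\bullet} \to W_{\bullet}$.

\begin{Prop} \label{prop: path fibration}
The morphism $E_{\bullet} \to W_{\bullet}$ is cartesian. Remembering $y$ gives an equivalence $|E_{\bullet}| \isomto W_{0}$.
\end{Prop}

\begin{proof}
Let $\sigma'$ be a face of $\sigma$ of dimension $n'$. The morphism
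\begin{equation} \label{eq: face of fractions}
F_{n, \bullet} \to W_{n} \times_{W_{n'}} F_{n', \bullet}
\end{equation}
is termwise an open immersion by Proposition \ref{prop: cones}, since $\sigma \cup (\sigma' \star \tau)$ is a cone with apex in $\sigma'$. Its target is a chunk. We check that its image is generic.

Take a geometric vertex of the target, given by $\sigma$, $\sigma' \star t$ and $y \star t$. The edges starting there form a dense open substack of $I(\sigma' \star t)$, and hence of $I(\sigma')$. Such an edge ends in $F_{n, 0}$ if and only if it lies in the dense open substack $I(\sigma) \subset I(\sigma')$. This gives condition (\ref{item: reach}) of Definition \ref{def: generic}. Condition (\ref{item: stay}) holds because $I(\sigma \star \tau)$ is dense in $I(\sigma' \star \tau)$. By Proposition \ref{prop: comparison}, the realization of \eqref{eq: face of fractions} is an equivalence. Since colimits commute with base change, $E_{\bullet} \to W_{\bullet}$ is cartesian.

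For the second assertion, we realize first in the variable $n$. By \eqref{eq: collapse}, remembering $y \star \tau$ gives $|F_{\bullet, m}| \isomto W_{m + 1}$, and then remembering $y$ gives $|[m] \mapsto W_{m + 1}| \isomto W_{0}$.
\end{proof}

Let $P_{n} = W_{n + 1}$ parametrize the simplices $\sigma \star y$, and let $F'_{n, m} = W_{n + m + 2}$ parametrize the simplices $\sigma \star y \star \tau$. We have $|F'_{n, \bullet}| \isomto P_{n}$ by \eqref{eq: collapse}. Hence the restriction $F' \to F$ induces a morphism $P_{\bullet} \to E_{\bullet}$ over $W_{\bullet}$.

\begin{Prop} \label{prop: identification}
There is an equivalence $E_{0} \cong R$ under which $P_{0} \to E_{0}$ becomes the natural morphism $W_{1} \to R$.
\end{Prop}

\begin{proof}
We have two morphisms over $W_{\bullet}$,
\[
P_{\bullet} \to E_{\bullet}
\quad \text{and} \quad
P_{\bullet} \to W_{\bullet} \times_{K} W_{0},
\]
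the second of which is $W_{1} \to R$ in degree zero. All three objects have realization $W_{0}$ via $y$, by \eqref{eq: collapse} and Proposition \ref{prop: path fibration}. Hence both morphisms are equivalences on realizations. Both targets are cartesian over $W_{\bullet}$. By \eqref{eq: descent}, each morphism is identified in degree zero with $P_{0} \to W_{0} \times_{K} |P_{\bullet}|$.
\end{proof}

The following is the main step.

\begin{Prop} \label{prop: open}
The morphism $W_{1} \to R$ is an open immersion.
\end{Prop}

\begin{proof}
Write $F_{\bullet} = F_{0, \bullet}$ and $F'_{\bullet} = F'_{0, \bullet}$. By the previous proposition, we need to show that $|F'_{\bullet}| \to |F_{\bullet}|$ is an open immersion. The complex $(x \star \tau) \cup (y \star \tau)$ is a cone with apex in $\tau$, so $F'_{\bullet}$ is termwise open in $F_{\bullet}$. This inclusion satisfies condition (\ref{item: stay}) of Definition \ref{def: generic}, since $I(x \star y \star \tau)$ is dense in $I(\tau)$.

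For a geometric point $u$ of $F_{0}$, let $J(u) \subset I_{1}^{F}(u)$ be the open substack of edges with target in $F'_{0}$. The points with $J(u) \ne \emptyset$ form an open substack $\Omega \subset F_{0}$, because the source map $F_{1} \to F_{0}$ is flat. If $u \in F'_{0}$, then $J(u)$ is dense by condition (\ref{item: stay}). In particular, $F'_{0} \subset \Omega$.

Let $e \colon u \to u'$ be a geometric point of $F_{1}$. The stack $I_{2}^{F}(e)$ is dense open in both $I_{1}^{F}(u)$ and $I_{1}^{F}(u')$, and $J(u)$ and $J(u')$ have the same intersection with it. Therefore $J(u)$ is non-empty (resp.\ dense) if and only if $J(u')$ is non-empty (resp.\ dense). This has two consequences. First, $J(u)$ is dense for every $u \in \Omega$. Second, the inverse image $\Omega_{m} \subset F_{m}$ of $\Omega$ under a vertex map does not depend on the vertex.

By the second consequence, $\Omega_{\bullet}$ is a chunk, cartesian over $F_{\bullet}$. By \eqref{eq: descent}, the base change of $|\Omega_{\bullet}| \to |F_{\bullet}|$ along the effective epimorphism $F_{0} \to |F_{\bullet}|$ is the inclusion of $\Omega$. Hence $|\Omega_{\bullet}| \to |F_{\bullet}|$ is an open immersion. By the first consequence, $F'_{\bullet}$ is generic in $\Omega_{\bullet}$. Hence $|F'_{\bullet}| \isomto |\Omega_{\bullet}|$ by Proposition \ref{prop: comparison}.
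\end{proof}

The rest is done by translation.

\begin{proof}[Proof of Theorem \ref{thm: chunk}]
For a $T$-valued point $r \colon x \to y$ of $R$, set
\[
D(r) = \{ b \in I_{1}(y) \mid r \cdot b \in W_{1} \}.
\]
By Proposition \ref{prop: open}, this is an open substack of $I_{1}(y)$. Composition with $r$ gives an isomorphism $D(r) \isomto D(r^{-1})$.

Call a geometric point $r$ \emph{regular} if $D(r)$ is dense in $I_{1}(y)$ and $D(r^{-1})$ is dense in $I_{1}(x)$. Identities are regular, and regular points are closed under composition and inversion. A point $r$ of $W_{1}$ is regular, since both $D(r)$ and $D(r^{-1})$ contain the image of $I_{2}(r)$. For an algebraically closed field $\kappa$, we have $K(\kappa) = |W_{\bullet}(\kappa)|$, so every point of $R(\kappa)$ is a composite of edges and their inverses. Hence all geometric points are regular.

Now consider
\[
\mu \colon F_{0, 0} \to R, \qquad (a, b) \mapsto a \cdot b^{-1}.
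\]
Its base change along $r \colon T \to R$ is $D(r) \to T$, which is a flat surjective morphism of stacks. Hence $R$ is a stack. The composites of $\mu$ with the two projections $R \to W_{0}$ are flat, so the projections are flat. The same argument applies to smoothness. It follows that $K$ is a stack.

For the density, let $r \colon x \to y$ be a geometric point and choose an edge $c \colon z \to y$. Set $r' = r \cdot c^{-1}$. Then $r' \cdot I_{1}(z)$ is an open neighborhood of $r$ in the fiber of $R$ over $x$. It meets $W_{1}$ in the dense open substack $r' \cdot D(r')$.

Finally, let $r \colon x \to y$ be a $T$-valued point. Locally on $T$, there exists $b \colon y \to z$ in $D(r)$. Composition with $b$ identifies the fiber of $R$ over $(x, y)$ with the fiber over $(x, z)$, and takes $r$ into the subobject $W_{1}$. Hence the homotopy sheaves of the former fiber at $r$ are homotopy sheaves of a fiber of $W_{1} \to W_{0} \times W_{0}$. This proves the last assertion.
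\end{proof}

\section{The group stack associated with a birational group law}
\label{sec: Weil}

To apply Theorem \ref{thm: chunk}, we have to discard the simplices to which no vertex can be added.

\begin{Prop} \label{prop: shrink}
Let $X_{\bullet}$ satisfy the conditions of Definition \ref{def: birational law}, with any finite length $N \ge 1$ in place of $d + 3$. Then it contains an $S$-dense open semi-simplicial substack that is a chunk of length $N$.
\end{Prop}

\begin{proof}
For a $T$-valued simplex $\sigma$ and a vertex $l$ of it, the stack $I(\sigma)$ is open in $I(l) = X \times T$. Hence the face maps are flat and the restriction morphisms are open immersions. Over a geometric point, any non-empty insertion space is irreducible. The geometric fibers of $X_{n} \to S$ are irreducible too, so images and inverse images under face maps preserve $S$-dense open substacks.

Define by descending induction
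\[
V_{N} = X_{N}, \qquad V_{n} = \bigcap_{i = 0}^{n + 1} d_{i}(V_{n + 1}).
\]
These are $S$-dense open substacks, and $V_{0} = S$. Let $U_{n} \subset V_{n}$ consist of the simplices whose faces of each dimension $j$ lie in $V_{j}$. Then $U_{\bullet}$ is an $S$-dense open semi-simplicial substack.

Let $\sigma$ be a geometric point of $U_{n}$ with $n < N$, and fix a position for a new vertex. For each $j$-dimensional face $\tau$ of $\sigma$, including $\sigma$ itself, $V_{j + 1}$ cuts out a non-empty open substack of $I^{X}(\tau)$. By irreducibility, it meets $I^{X}(\sigma)$ in a dense open substack. The intersection of these over all $\tau$ is $I^{U}(\sigma)$. So all the insertion spaces of $U_{\bullet}$ are non-empty, and the required density follows from irreducibility.
\end{proof}

\begin{Prop} \label{prop: chunk in a group}
Let $G$ be a flat group $d$-stack over $S$ with irreducible geometric fibers. Let $U_{\bullet} \subset N_{\bullet}G$ be an $S$-dense open chunk of finite length $N \ge d + 3$. Then its coskeleton is an open chunk in $N_{\bullet}G$, and its realization maps isomorphically to $BG$.
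\end{Prop}

\begin{proof}
For the nerve, the composites $h_{n} \partial_{n}$ in the proof of Proposition \ref{prop: coskeleton} are isomorphisms. The argument there shows that $\partial_{n}$ is an isomorphism for $n \ge d + 3$. Hence $N_{\bullet}G$ is the coskeleton of its part of length $N$, and the coskeleton of $U_{\bullet}$ is open in it. This coskeleton is a chunk by Proposition \ref{prop: coskeleton}. It is generic, since $U_{0} = S$ and its insertion spaces are non-empty open substacks of the fibers of $G$. We conclude by Proposition \ref{prop: comparison}.
\end{proof}

\begin{Thm} \label{thm: Weil}
Let $X_{\bullet}$ be a birational group law on a $d$-stack $X$.
\begin{enumerate}
\item \label{item: existence}
There exist a flat group $d$-stack $G$, an $S$-dense open $U_{\bullet} \subset X_{\bullet}$ and a termwise $S$-dense open immersion $U_{\bullet} \to N_{\bullet}G$. If $X$ is smooth, then so is $G$.
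\item \label{item: uniqueness}
If $(G', U'_{\bullet})$ is another such pair, then there is an isomorphism of group stacks $G \cong G'$ compatible with the two immersions on an $S$-dense open semi-simplicial substack of $U_{\bullet} \cap U'_{\bullet}$.
\end{enumerate}
\end{Thm}

\begin{proof}
(\ref{item: existence})
Choose $U_{\bullet}$ by Proposition \ref{prop: shrink} and extend it to a chunk by Proposition \ref{prop: coskeleton}. Since $U_{0} = S$, the groupoid $G = S \times_{|U_{\bullet}|} S$ is a group. By Theorem \ref{thm: chunk}, it is a flat $d$-stack, smooth if $X$ is smooth, and $U_{1} \to G$ is an $S$-dense open immersion. Using the edges at the vertex $0$, we see that $U_{n} \to N_{n}G$ is the composite $U_{n} \to U_{1}^{n} \to G^{n}$ of two $S$-dense open immersions.

(\ref{item: uniqueness})
Both groups have irreducible geometric fibers, since $X$ does. By Proposition \ref{prop: shrink}, there is an $S$-dense open chunk $U''_{\bullet} \subset U_{\bullet} \cap U'_{\bullet}$ of length $d + 3$. Extend it by its coskeleton. Proposition \ref{prop: chunk in a group} gives pointed equivalences $BG \cong |U''_{\bullet}| \cong BG'$. Passing to the \v{C}ech nerves of the base points, we obtain the required isomorphism.
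\end{proof}

\section{Comparison with the classical formulation}
\label{sec: classical}

We spell out the case of ordinary Artin stacks. Let $X$ be a flat $1$-stack over $S$ with irreducible geometric fibers. Suppose that we are given the following:
\begin{enumerate}
\item
a morphism $(x, y) \mapsto xy$ from an $S$-dense open $D_{2} \subset X^{2}$ to $X$ such that $(x, y) \mapsto (x, xy)$ and $(x, y) \mapsto (xy, y)$ are open immersions;
\item
an isomorphism $\alpha \colon (xy)z \isomto x(yz)$ over an $S$-dense open $D_{3} \subset X^{3}$, satisfying the pentagon identity over an $S$-dense open $D_{4} \subset X^{4}$.
\end{enumerate}
No unit or inverse is given.

\begin{Prop} \label{prop: classical}
There exist a flat group $1$-stack $G$ over $S$ and an isomorphism between $S$-dense open substacks of $X$ and $G$ that is generically compatible with the multiplications and the associators.
\end{Prop}

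\begin{proof}
For $n \le 4$, let $X_{n}$ classify the families of objects $x_{ij}$ of $X$, for $0 \le i < j \le n$, together with isomorphisms
\[
u_{ijl} \colon x_{ij} x_{jl} \isomto x_{il} \qquad (i < j < l).
\]
We require that every chain of $r$ composable objects $x_{ij}, x_{jl}, \dots$ lie in $D_{r}$ for $2 \le r \le n$. We also require that, for any four indices, the four isomorphisms $u$ form a commutative diagram with $\alpha$. Forgetting indices makes $X_{\bullet}$ a semi-simplicial object.

Such a family is determined up to unique isomorphism by $(x_{01}, \dots, x_{n - 1, n})$. Conversely, suppose that the partial products of a given tuple lie in the prescribed open substacks. Define $x_{ij}$ as the product bracketed from the left, and take $u_{i, l - 1, l}$ to be the identity. The compatibility for the indices $i < j < l - 1 < l$ then defines $u_{ijl}$ by induction on $l - j$. For $n \le 4$, the only other compatibility is that for the indices $0, 1, 2, 4$, and it is the pentagon identity. Hence $X_{n} \to X^{n}$ is an $S$-dense open immersion.

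The morphism given by the edges at a vertex differs from this one by a sequence of the two open immersions in the hypothesis, applied to pairs of coordinates. So $X_{\bullet}$ is a birational group law, and Theorem \ref{thm: Weil} applies. The terms of degrees $2$ and $3$ of $U_{\bullet} \to N_{\bullet}G$ give the stated compatibilities.
\end{proof}

\section{Consequences for rational cohomology}

Let $S = \Spec k$ for a field $k$. Let $G$, $A$ and $\eta_{\bullet}$ be as in the introduction.

\begin{Thm} \label{thm: cohomology}
Let $j \ge 0$.
\begin{enumerate}
\item \label{item: fppf}
We have $H^{j}(BG, A) \isomto H^{j}(\eta_{\bullet}, A)$ in the fppf topology.
\item \label{item: linear}
If $A$ is a linear representation of $G$, then $H^{j}(BG, A) \isomto H_{\rat}^{j}(G, A)$.
\item \label{item: Zariski}
If $G(k)$ is dense in $G$, then $H_{\Zar}^{j}(N_{\bullet}G, A) \isomto H_{\rat}^{j}(G, A)$.
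\end{enumerate}
\end{Thm}

\begin{proof}
Fix $N \ge \max(j + 1, 3)$. The $j$-th cohomology of a semi-simplicial scheme depends only on its part of length $N$. Any family of dense open subschemes of the $G^{n}$, $n \le N$, can be shrunk to be stable under faces, and then to be a chunk by Proposition \ref{prop: shrink}. Cohomology with coefficients in $A$ commutes with the passage from dense open subschemes to the generic point. Hence, in either topology,
\[
H^{j}(\eta_{\bullet}, A) = \varinjlim H^{j}(U_{\bullet}, A),
\]
where $U_{\bullet}$ runs over the coskeleta of the dense open chunks of length $N$ in $N_{\bullet}G$.

Now (\ref{item: fppf}) follows from Proposition \ref{prop: chunk in a group}. It implies (\ref{item: linear}), since a vector group has no higher cohomology over a field.

For (\ref{item: Zariski}), let $\Tilde{U}_{n} \subset G^{n + 1}$ be the inverse image of $U_{n}$ under the trivial $G$-torsor $G^{n + 1} \to N_{n}G$. Take finitely many simplices of $\Tilde{U}_{\bullet}$ with values in a local $k$-algebra with residue field $\kappa$. The vertices that can be added at the end of all their reductions form a dense open subscheme of $G_{\kappa}$. It contains a point of $G(k)$, which can then be added to the simplices themselves. Coning with such points shows that $\Z[\Tilde{U}_{\bullet}]$ is a resolution of $\Z$ by $G$-equivariant sheaves on the big Zariski site. So is $\Z[G^{\bullet + 1}]$. Applying the equivariant $R\Hom$ into $A$, we obtain $H_{\Zar}^{j}(N_{\bullet}G, A) \isomto H_{\Zar}^{j}(U_{\bullet}, A)$. It remains to note that a field has no higher Zariski cohomology.
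\end{proof}

For affine $G$, statement (\ref{item: linear}) says that rational and regular cochains have the same cohomology. For abelian varieties the two differ, and we obtain the following. The groups in degree $2$ are classical \cite[Chapitre VII]{Ser59}.

\begin{Prop} \label{prop: abelian variety}
Let $B$ be an abelian variety over an algebraically closed field $k$, with dual $B^{\vee}$.
\begin{enumerate}
\item \label{item: Ga}
We have $H_{\rat}^{2j}(B, \Ga) \cong \Sym^{j} H^{1}(B, \mathcal{O})$ and $H_{\rat}^{2j + 1}(B, \Ga) = 0$.
\item \label{item: Gm}
The groups $H_{\rat}^{j}(B, \Gm)$ for $j = 0, 1, 2, 3$ are
\[
k^{\times}, \qquad 0, \qquad B^{\vee}(k), \qquad \Hom(B, B^{\vee}) / \NS(B),
\]
respectively. They vanish for $j \ge 4$.
\end{enumerate}
\end{Prop}

\begin{proof}
We use Theorem \ref{thm: cohomology} (\ref{item: Zariski}) and the spectral sequence with $E_{1}^{n, q} = H_{\Zar}^{q}(B^{n}, A)$.

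(\ref{item: Ga})
The Hopf algebra $H^{\ast}(B, \mathcal{O})$ is the exterior algebra on the space $H^{1}(B, \mathcal{O})$ of primitive elements. The $E_{1}$-page is its cobar complex. Hence the $E_{2}$-page consists of $\Sym^{j} H^{1}(B, \mathcal{O})$ in bidegree $(j, j)$, and the sequence degenerates.

(\ref{item: Gm})
As $B^{n}$ is smooth, only the rows $q = 0, 1$ occur. The row $q = 0$ is the constant cosimplicial group $k^{\times}$. By the theorem of the cube \cite[\S 6]{Mum70}, the normalized complex of the row $q = 1$ is
\[
\Pic(B) \to \Hom(B, B^{\vee})
\]
in degrees $1$ and $2$. The second term is the group of line bundles on $B \times B$ that are trivial on both axes, and the map is $L \mapsto \varphi_{L}$ up to sign. Its kernel is $B^{\vee}(k)$ and its image is $\NS(B)$. This gives the result.
\end{proof}

For an elliptic curve $E$ with complex multiplication, the group $H_{\rat}^{3}(E, \Gm)$ is thus $\operatorname{End}(E) / \Z \ne 0$. A rational cocycle $c$ in a non-zero class gives an associator for the product multiplication on $E \times B\Gm$. No rational coboundary makes $c$ regular, since a regular cocycle is constant and hence a coboundary. Proposition \ref{prop: classical} nevertheless extends this birational law to a group stack.

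\end{document}
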